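\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\begin{center}
\begin{large}
\textbf{Three regimes of magnetisation reversal in the Ising ferromagnet with a field gradient}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent\textbf{Abstract:} We determine how the lifetime $\tau$ of the fully magnetised state of an $L\times L$ Ising ferromagnet depends on the gradient of the applied field. The results are rigorous and hold for Metropolis dynamics with open boundaries at every temperature $0<T<T_c$. The lifetime, which was found in simulations to grow linearly with the gradient, is singular at the gradient where the mean field $\delta$ vanishes. Below this gradient, $\log\tau\sim\Gamma/|\delta|$ as long as $\tau$ is smaller than a power of $L$ less than one. Above it, $\log\tau\sim L^2\Phi(\delta)$. Both $\Gamma$ and $\Phi$ are explicit. In the window between these regimes, $\tau$ lies between $L^{1-o(1)}$ and a fixed power of $L$. The main step is a proof that the dynamics mixes in polynomial time in a linear field that changes sign. It rests on translating the domain wall one row at a time.
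\vspace{1cm}

\section{Introduction}

A ferromagnet in a weak reversed field remains metastable until droplets of the stable phase have nucleated and grown. The dependence of its lifetime on a uniform field and on the system size has been studied in detail by simulation \cite{rikvold,stauffer}. For the infinite square lattice, Schonmann and Shlosman \cite{ss98} proved that the lifetime in a weak uniform field $h$ is $\exp((\lambda_c+o(1))/|h|)$ at every subcritical temperature. Dhar and Acharyya \cite{dhar} simulated a field that varies linearly across the sample. They observed a domain wall, and a lifetime that increases linearly with the gradient. Thermal gradients \cite{datta} and graded Blume--Capel magnets \cite{naskar} were simulated later. The equilibrium state in a slowly varying field was analysed by Aoun, Ott and Velenik \cite{aov}. The motion of a domain wall at positive temperature has been harder to control. In zero field with plus boundary conditions, the bound on the mixing time was improved from stretched exponential \cite{martinelli,mt} to quasi-polynomial \cite{lmst}, and very recently to polynomial by Ganguly and Gheissari \cite{gg}.

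We know of no rigorous result on the lifetime in a field gradient, and the theorems above do not settle it. In \cite{ss98} the field is uniform. In \cite{gg} there is no field, and the boundary spins hold the wall in place. With a gradient and open boundaries, the wall must travel towards the line of zero field, where the force on it vanishes. When the mean field is zero, the magnetisation reverses only after the wall has come within about one lattice spacing of its equilibrium mean position. {\it How far can a gradient prolong the lifetime, and can the wall complete this last approach in polynomial time?} We answer both parts. From \cite{gg} we take the idea that an inequality with a polynomially small error, combined with censoring and strips of logarithmic width, is enough for polynomial mixing. Their multiscale Ornstein--Zernike analysis is replaced here by a translation argument.

Section 2 defines the model and collects the tools. Section 3 states and proves the results. Section 4 contains concluding remarks.

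\section{Model and Analytical Technique}

The spins $S_i=\pm1$ occupy the sites $i=(x,y)$ of $\Lambda=\{1,\dots,L\}^2$, with {\bf open boundary conditions}. In units $J=k_B=1$ the Hamiltonian is
\begin{equation}\label{H}
H=-\sum_{\langle i,j\rangle}S_iS_j-\sum_i h(x)S_i,\qquad h(x)=h_l+g\,(x-\tfrac12),\qquad g=\frac{h_r-h_l}{L}.
\end{equation}
We fix $\beta=1/T$ with $0<T<T_c$ and write $\mu_h$ for the Gibbs measure. The field is called {\it admissible} if $-h_l$ and $h_r$ lie in a fixed compact subset of $(0,\infty)$. Positive constants $c,C$ may depend on this set and on $T$, and may change from line to line. Throughout, $L$ is large.

In continuous time, spin $i$ flips at the Metropolis rate $c_i=\min(1,e^{-\beta\Delta H})$. The proofs apply equally to heat-bath rates. The generator is $\mathcal L$ and the semigroup is $P_t$. Starting with all spins up, the {\it lifetime} is
\[
\tau=\inf\{t: M(t)\le0\},\qquad M=\sum_iS_i .
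\]
For the infinite lattice in a uniform field $u$, let $m(u)$ be the equilibrium magnetisation per site, and let $m^*=m(0+)$. Let $m_t(u)$ be the mean magnetisation per site at time $t$ from the all-up state. It increases with $u$, decreases with $t$, and is at least $m(u)$. The two phases in zero field are $\mu^\pm$.

We use freely the FKG inequality, the monotonicity of the dynamics in the initial state and in the field, and the basic properties of the random-cluster (FK) representation \cite{grimmett}. We also use three published results.

\begin{itemize}
\item[(K1)] In the free FK measure with $q=2$ and $p=1-e^{-2\beta}$ on a box of radius $r$, a dual path crossing only closed edges joins the centre to the boundary with probability at most $Ce^{-cr}$ (\cite[Theorem 1.2]{drt} and duality). In particular, under $\mu^+$ a path of down spins joins a given site to distance $r$ with probability at most $Ce^{-cr}$.
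\item[(K2)] In a fixed uniform field $u>0$, changing the boundary condition of a box changes the law of the spins in a subset $\Delta$ by at most $C\sum_{i\in\Delta}e^{-c\,d(i)}$ in total variation. Here $d(i)$ is the distance to the boundary \cite{ss95,ott}.
\item[(K3)] Let $t=e^{\lambda/u}$ and $u\downarrow0$. If $0<\lambda<\lambda_c$, then $m_t(-u)\to m^*$. If $\lambda>\lambda_c$, then $m_t(-u)-m(-u)\le Ce^{-1/u}$ \cite[Theorem 1]{ss98}. In the normalisation (\ref{H}), $\lambda_c=\beta W^2/(24m^*)$, where $W$ is the surface free energy of the Wulff droplet of unit area.
\end{itemize}

Let $\nabla_iF$ be the change in a function $F$ when $S_i$ goes from $-1$ to $+1$. For a Gibbs measure $\mu$, put
\[
N_\mu(F)=\sum_i\mu(|\nabla_iF|),
\]
and let $E_U$ be the conditional expectation under $\mu$ given the spins outside $U$. The next three lemmas are versions of known facts. They hold for any bounded site-dependent field.

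\begin{lemma}[censoring \cite{pw,fk}]\label{cens}
Start from the all-up state. Switching off the updates at prescribed sites during prescribed time intervals makes the law at any time stochastically larger.
\end{lemma}

\begin{proof}
By reversibility and monotonicity, the density $f_s$ of the censored law with respect to $\mu$ is increasing. For increasing $F$, the derivative of $\mu(f_s\,P_{t-s}F)$ in $s$ is the sum, over the sites switched off, of $\frac12\mu(c_i\,\nabla_if_s\,\nabla_iP_{t-s}F)\ge0$.
\end{proof}

A set $U$ has {\it width} at most $w$ if its sites can be ordered so that at most $w$ bonds join any initial segment to the rest of $U$.

\begin{lemma}[thin sets; compare \cite{martinelli}]\label{thin}
If $U$ has width at most $w$, then $\mu(|F-E_UF|)\le e^{4\beta w}N_\mu(F)$. With the exterior frozen, the dynamics in $U$ is within $\varepsilon$ of equilibrium after time $C|U|e^{4\beta w}(|U|+\log(1/\varepsilon))$.
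\end{lemma}

\begin{proof}
Take two independent samples in $U$ with the same exterior, and exchange their spins one by one in the given order. Exchanging an initial segment is a bijection on pairs, and it changes their total energy by at most $4w$. So each intermediate configuration has density at most $e^{4\beta w}$. Telescoping gives the first claim. Applied to squares, the same argument bounds the inverse spectral gap by $C|U|e^{4\beta w}$. Every configuration has probability at least $e^{-C|U|}$, and the second claim follows.
\end{proof}

\begin{lemma}[screening; compare \cite{mos}]\label{screen}
Suppose that on a region the field has one sign and is bounded away from zero.

(a) If the region is a square of radius $r$ in $\Lambda$, changing the spins outside it changes the mean of its central spin by at most $Ce^{-cr}$.

(b) If the region is a strip of $r$ full columns, changing the spins or the Hamiltonian on one side changes the law on the other side by at most $CLe^{-cr}$ in total variation.
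\end{lemma}

\begin{proof}
Let the field be at least $2u>0$. Couple a given boundary condition monotonically with the all-up one, revealing first the down cluster of the boundary in the lower configuration. The unrevealed spins can then be made equal. So it suffices to bound the probability of a down path from the boundary to the centre in (a), and across the strip in (b). For this we may assume the uniform field $2u$ and down spins outside the region.

Raising the field from $u$ to $2u$ raises the conditional probability of an up spin by at least some $p_0>0$, whatever other spins have been revealed. Revealing sites in turn therefore shows that our measure dominates the following one: sample in field $u$, then turn each spin up independently with probability $p_0$.

Tile the region with $R\times R$ blocks, and consider those whose concentric square of side $5R$ lies in the region. Call such a block good if, in the field-$u$ sample, no down path joins it to the boundary of its concentric square of side $3R$. By (K1) and (K2), given the spins outside the larger square, a block is good with probability tending to one as $R\to\infty$. Fix $R$ large. Then the good blocks dominate independent percolation of density close to one \cite{lss}. A long down path visits no good block, so the Peierls bound gives (a).

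For (b), the Peierls bound and Menger's theorem give $cr$ disjoint chains of good blocks from the lowest to the highest row of blocks considered, except with probability $CLe^{-cr}$. Each chain is joined to the top and bottom of $\Lambda$ by two rectangles containing at most $6R^2$ sites in all. Independently for each chain, these sites are all turned up with probability at least $p_0^{6R^2}$. One success prevents any down crossing.
\end{proof}

\section{Results}

Our first result says that the domain wall reaches equilibrium in polynomial time.

\begin{theorem}\label{mix}
For every $0<T<T_c$ there is $C$ such that, for every admissible field and every initial configuration, the law at time $L^C$ is within $L^{-3}$ of $\mu_h$ in total variation. The mixing time is also at least $L^{1-o(1)}$.
\end{theorem}

To describe the lifetime, we hold the left field fixed and vary the gradient, as in \cite{dhar}:
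\[
h_l=-a,\qquad h_r=a+2\delta,\qquad\text{so that}\qquad g=\frac{2a}{L}+\frac{2\delta}{L}.
\]
Here $a>0$ is fixed. The mean field $\delta\ge-a/4$ is bounded and may depend on $L$. With $\alpha=a+\delta$, define
\[
\Gamma=\frac{\lambda_c\,m^*}{m(a)},\qquad
\Phi(\delta)=\frac{\beta}{2\alpha}\int_0^\delta ds\int_{\alpha-s}^{\alpha+s}m(u)\,du\quad(\delta\ge0).
\]
For small $\delta$, $\Phi(\delta)\sim\beta m(a)\delta^2/(2a)$.

\begin{theorem}\label{life}
Let $0<T<T_c$. The following hold with probability tending to one as $L\to\infty$.

(i) If $\delta<0$, $\delta\to0$ and $\liminf|\delta|\log L>\Gamma$, then
\[
\log\tau=(1+o(1))\,\Gamma/|\delta| .
\]

(ii) If $-(\Gamma+o(1))/\log L\le\delta\le K\sqrt{\log L}/L$ for a fixed $K$, and in particular if $\delta=0$, then
\[
L^{1-o(1)}\le\tau\le L^{C},\qquad C=C(T,a,K).
\]

(iii) If $\delta L/\sqrt{\log L}\to\infty$, then
\[
\log\tau=(1+o(1))\,L^2\,\Phi(\delta).
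\]
\end{theorem}

The idea behind Theorem \ref{mix} is that lowering a linear field by $g$ is the same as moving it by one column. We carry out this translation row by row. At each stage the shifted and unshifted rows are separated by a seam of $O(\log L)$ rows, which is resampled. Sections 3.1--3.3 show that this has a polynomial cost, and Section 3.4 converts it into motion of the wall. Section 3.5 proves Theorem \ref{life}.

\subsection{Partition functions of $n$ rows}

Fix an admissible field $h$. Let $Z_n$ be the partition function of $n$ rows of length $L$ with open boundaries. Let $Z_n^+$ be the same quantity for the field $|h|$, and put $I_n=\log(Z_n^+/Z_n)$.

Let $\phi_n$ be the FK measure for the field $|h|$, in which each site has an edge to a ghost vertex with parameter $1-e^{-2\beta|h(x)|}$. Let $\mathcal D$ be the event that no open lattice path joins two sites that have open ghost edges and fields of opposite sign. The FK expansion gives $\phi_n(\mathcal D)=e^{-I_n}$. It also couples the spins in the field $h$ with $\phi_n(\,\cdot\mid\mathcal D)$ so that open edges join equal spins.

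\begin{lemma}\label{part}
There are $\iota\in[0,2\beta]$, $z>0$, $\kappa>0$ and $b_0=O(\log L)$, all depending on $L$ and $h$, such that uniformly in $n$
\[
I_n=\iota n+O(\log L)\quad(n\ge1),\qquad Z_n=L^{O(1)}z^n/\kappa\quad(n\ge b_0).
\]
\end{lemma}

\begin{proof}
Closing the $n$ edges across the line where $h$ changes sign forces $\mathcal D$, so $0\le I_n\le2\beta n$. The event $\mathcal D$ is decreasing, and the law of a block of rows given all other edges dominates its free law. Hence $I_{n+n'}\ge I_n+I_{n'}$. It follows that $I_n/n$ converges to a limit $\iota$, and that $I_n\le\iota n$.

Next we glue two systems in the field $|h|$. Let $\mathcal C$ be the event that all edges between rows $n$ and $n+1$ are closed, and write $\phi=\phi_{n+n'}$. Then
\[
Z^+_{n+n'}\,\phi(\mathcal C)=e^{-\beta L}Z_n^+Z_{n'}^+ .
\]
Let $n,n'\ge b_0$, and consider the slab of $b_0$ rows on each side of this cut. Let $\phi^{\rm w}$ be the FK measure of the slab with its top and bottom rows wired to the ghost. By monotonicity, $\phi(\mathcal C)\ge\phi^{\rm w}(\mathcal C)$.

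For the reverse bound, let $\mathcal O$ be the event that the ghost edges of the two side columns of the slab are open. Then $\phi(\mathcal O\mid\mathcal C)\ge c^{b_0}$. Let $\mathcal A$ be the event that each half of the slab has an open left--right crossing. If $\mathcal A$ fails, a dual path crosses one of the halves vertically. On $\mathcal O$ the sides are wired, so (K1) applies also to boxes cut off by the sides. Thus $\phi(\mathcal A\mid\mathcal C\cap\mathcal O)\ge1-CLe^{-cb_0}\ge\frac12$, if $b_0$ is a large multiple of $\log L$. On $\mathcal O\cap\mathcal A$, reveal the highest crossing of the upper half and the lowest crossing of the lower half. Both are joined to the ghost, so the law between them dominates $\phi^{\rm w}$. Therefore
\[
c^{b_0}\phi(\mathcal C)\le\phi(\mathcal C\cap\mathcal O)\le2\phi(\mathcal C\mid\mathcal O\cap\mathcal A)\le2\phi^{\rm w}(\mathcal C).
\]
With $\kappa=e^{-\beta L}/\phi^{\rm w}(\mathcal C)$ we obtain $Z^+_{n+n'}=L^{O(1)}\kappa Z^+_nZ^+_{n'}$. Glue $k$ copies of $n$ rows and let $k\to\infty$. This gives $Z_n^+=L^{O(1)}z_+^n/\kappa$ for $n\ge b_0$, where $z_+=\lim(Z_n^+)^{1/n}$.

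Put $z=z_+e^{-\iota}=\lim Z_n^{1/n}$. The bound $I_n\le\iota n$ gives $Z_n\ge L^{-C}z^n/\kappa$. The symmetric row transfer matrix for the field $h$ is positive definite with largest eigenvalue $z$, so $Z_{n+1}\le zZ_n$. Hence
\[
Z_n\le Z^+_{b_0}\,z^{n-b_0}\le L^Ce^{\iota b_0}z^n/\kappa\le L^{C}z^n/\kappa .
\]
This proves both claims for $n\ge b_0$. For $n<b_0$ the first claim follows from $0\le I_n\le2\beta n$.
\end{proof}

\subsection{The cost of a seam}

Let $\theta$ shift a row cyclically by one site to the right. Let $w(\xi)$ be the Boltzmann weight of the horizontal bonds and the field in a row $\xi$. Since $gL$ is bounded,
\begin{equation}\label{row}
c\,w(\xi)\le w(\theta\xi)\le C\,w(\xi).
\end{equation}
Let $b\ge b_0$ be a large multiple of $\log L$, and let $2b\le y\le L-b$. Sample $S$ from $\mu=\mu_h$, shift every row numbered at most $y-b$, and discard the rows strictly between $y-b$ and $y+b$. Call the resulting law $\rho_y$. Let $\mu^{(y)}$ be the Gibbs measure in which the rows numbered at most $y-b$ have weight $w\circ\theta^{-1}$ instead of $w$.

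\begin{lemma}\label{seam}
For every function $0\le G\le1$ of the retained rows,
\[
\rho_y(G)\le L^C\mu^{(y)}(G)+L^{-11}.
\]
\end{lemma}

\begin{proof}
{\it Step 1: the pattern of the middle row.} Consider the rectangle formed by rows $y-b$ to $y+b$, and call its boundary circuit the frame. Contour edges are the dual edges that separate unequal spins of the rectangle. Let $\gamma$ be the union of those connected components of contour edges that cross a bond of the frame. The other components are closed. Erasing them gives a configuration $\hat S$ with the same frame and with contour set $\gamma$. Let $\hat\zeta$ be row $y$ of $\hat S$.

Let $\xi,\xi'$ be rows $y-b$ and $y+b$ of $S$. Let $Q_{\xi,\xi'}$ be the Gibbs measure of the rows between them, with partition function $Z(\xi,\xi')$. Write $Q^+$ and $Q^-$ for the cases where both $\xi$ and $\xi'$ are all up or all down. For a row $\zeta$, put
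\[
q(\zeta)=Q^+(\text{row $y$ is up wherever $\zeta$ is})\;Q^-(\text{row $y$ is down wherever $\zeta$ is}).
\]
We claim that, for all $\xi,\xi',\zeta$,
\begin{equation}\label{sand}
q(\zeta)\,Q_{\xi,\xi'}(\hat\zeta=\zeta)\;\le\;Q_{\xi,\xi'}(\text{row }y=\zeta)\;\le\;q(\zeta).
\end{equation}
The middle event is the intersection of an increasing and a decreasing event. The FKG inequality and monotonicity in $\xi,\xi'$ give the upper bound.

For the lower bound, condition on the frame and on $\gamma$. This is the same as fixing $S=\hat S$ on the frame and on the corners of the plaquettes visited by $\gamma$. The remaining sites form two sets $U^\pm$, according to the sign of $\hat S$. A remaining site has the same value of $\hat S$ as all its neighbours. So the conditional law is the product of the measure on $U^+$ with up boundary spins and the measure on $U^-$ with down boundary spins. The first dominates $Q^+$ on $U^+$, and the second is dominated by $Q^-$ on $U^-$. Row $y$ therefore equals $\hat\zeta$ with conditional probability at least $q(\hat\zeta)$. This proves (\ref{sand}).

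{\it Step 2: few patterns occur.} Divide the columns into intervals of length $b$. Let $\mathcal P$ be the set of rows whose sign changes lie in at most $j$ of these intervals, where $j$ is a large constant.

If $\hat\zeta\notin\mathcal P$, then $\gamma$ crosses row $y$ at $j/3$ or more points that are at distance at least $b$ from each other and from the sides. Each point is joined to the frame by contour edges, and contour edges cross closed FK edges. So the event in (K1) occurs in $j/3$ disjoint boxes of radius $b/3$. Moreover, $\mathcal D$ implies the corresponding events for the rows up to $y-b$ and for the rows from $y+b$ on. All these events are decreasing and depend on disjoint sets of edges. Bounding each by its free probability, and using Lemma \ref{part},
\[
\mu(\hat\zeta\notin\mathcal P)\le e^{I_L-I_{y-b}-I_{L-y-b+1}}\,(CLe^{-cb})^{j/3}\le L^Ce^{4\beta b}(CLe^{-cb})^{j/3}.
\]
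Choose $b$ so that $CLe^{-cb}\le L^{-1}$, and then choose $j$ so that the bound is at most $L^{-11}$. Note that $|\mathcal P|\le2(L2^b)^j\le L^C$.

{\it Step 3: shifting the lower boundary.} Let $Z(\xi,\xi';\zeta)$ be the part of $Z(\xi,\xi')$ in which row $y$ equals $\zeta\in\mathcal P$. Shift $\xi$ and all rows between $\xi$ and $\zeta$. By (\ref{row}), each row weight changes by a bounded factor. Since $\zeta$ differs from its shift at no more than $jb+1$ sites, the energy of the bonds to row $y$ changes by $O(b)$. Hence $Z(\xi,\xi';\zeta)\le L^CZ(\theta\xi,\xi';\zeta)$. Apply the lower bound of (\ref{sand}) to $(\xi,\xi')$ and the upper bound to $(\theta\xi,\xi')$:
\[
Z(\xi,\xi')\,Q_{\xi,\xi'}(\hat\zeta=\zeta)\le\frac{Z(\xi,\xi';\zeta)}{q(\zeta)}\le L^C\,\frac{Z(\theta\xi,\xi';\zeta)}{q(\zeta)}\le L^CZ(\theta\xi,\xi').
\]
Sum over $\zeta\in\mathcal P$ and multiply by the weights of the retained rows. The part of $\rho_y$ coming from $\{\hat\zeta\in\mathcal P\}$ is then at most $L^C(Z^{(y)}/Z_L)\,\mu^{(y)}$, where $Z^{(y)}$ is the partition function of $\mu^{(y)}$.

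It remains to bound $Z^{(y)}$. Let $f_n(\xi)$ be the total weight of $n$ rows ending in $\xi$. The matrix $V(\xi,\eta)=\exp(\beta\sum_x\xi_x\eta_x)$ is positive definite and commutes with $\theta$. With $n=y-b$, the Cauchy--Schwarz inequality and Lemma \ref{part} give
\[
Z^{(y)}=\langle f_n\circ\theta^{-1},Vf_{L-n}\rangle\le\big(Z_{2n}Z_{2(L-n)}\big)^{1/2}\le L^CZ_L .\qedhere
\]
\end{proof}

\subsection{Translation of the wall}

\begin{lemma}\label{trans}
For every admissible $h$ and every function $0\le F\le1$,
\[
|\mu_h(F)-\mu_{h-g}(F)|\le L^CN_{\mu_h}(F)+L^{-8}.
\]
\end{lemma}

\begin{proof}
Write $\mu=\mu_h$. The {\it end strips} are the first $r$ and the last $r$ columns, where $r$ is a large multiple of $\log L$. For a set $Y$ of rows, let $\mu_Y$ be the Gibbs measure with the field lowered by $g$ on $Y$, and let $M_Y$ be the magnetisation of $Y$.

The weight $w\circ\theta^{-1}$ is the row weight for the field $h-g$, except for terms that involve column $1$. Apply Lemma \ref{screen}(b) at each end. Off the end strips, $\mu^{(y)}$ is then within $CLe^{-cr}$ of $\mu_Y$, where $Y$ consists of the rows up to $y-b$. In the same way, the image of $\mu$ under the shift of all rows is within $CLe^{-cr}$ of $\mu_{h-g}$ off the end strips. The shift preserves $M$. Using this last fact for $h$ and for $h-g$, we get
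\[
\mu_h(M)-\mu_{h-2g}(M)\le CL\log L .
\]

We now compare $\mu_Y$ with $\mu$. Let $\mu_{2Y}$ have the field lowered by $2g$ on $Y$. Jensen's inequality and FKG give
\[
\mu_Y\Big(\frac{d\mu_Y}{d\mu}\Big)=\frac{\mu(e^{-2\beta gM_Y})}{\mu(e^{-\beta gM_Y})^2}
\le e^{2\beta g[\mu(M_Y)-\mu_{2Y}(M_Y)]}\le e^{2\beta g[\mu_h(M)-\mu_{h-2g}(M)]}\le L^C .
\]
By Markov's inequality, $\mu_Y(G)\le L^{C+k}\mu(G)+L^{-k}$ for every $k>0$ and $0\le G\le1$. Combine this with Lemma \ref{seam}, choosing $k$ and $r$ after the constant in that lemma. We obtain
\begin{equation}\label{cover}
\nu(G)\le L^C\mu(G)+L^{-10}\qquad(0\le G\le1,\ G\text{ depending on spins outside }U)
\end{equation}
for each pair $(\nu,U)$ in the list
\[
(\mu,\emptyset),\quad(\rho_{2b},U_{2b}),\quad(\rho_{2b+1},U_{2b+1}),\ \dots,\ (\rho_{L-b},U_{L-b}),\quad(\mu_{h-g},\emptyset).
\]
Here $U_y$ is the union of the end strips and the rows strictly between $y-b$ and $y+b$.

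Any two consecutive laws in the list agree outside a set $U'$ that contains both of their sets $U$. For the first two, $U'$ consists of the end strips and the rows below $3b$. In the middle of the list, $U'=U_y\cup U_{y+1}$. For the last two, $U'$ consists of the end strips and the rows above $L-2b$, and the agreement is up to $L^{-10}$ in total variation. Each $U'$ has width $O(\log L)$: order the left strip by rows, then the horizontal band by columns, then the right strip by rows. For either of the two pairs, (\ref{cover}) and Lemma \ref{thin} give
\[
|\nu(E_UF)-\nu(E_{U'}F)|\le L^C\mu(|F-E_{U'}F|)+L^{-10}\le L^{C}N_\mu(F)+L^{-10}.
\]
The two laws give the same value to $E_{U'}F$, up to $L^{-10}$. Summing over the at most $L$ steps proves the lemma.
\end{proof}

\subsection{Relaxation to equilibrium}

We prove the upper bound in Theorem \ref{mix}. Start with all spins up. Let $s_0$ be a multiple of $g$ within $g$ of $\frac34|h_l|$. For $0\le s\le s_0$ the fields $h+s$ are admissible, with a slightly larger compact set.

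{\it First stage: the wall is formed.} Put $h^*=h$ where $h\le h_l/2$, and $h^*=h+s_0$ elsewhere. Then $h\le h^*\le h+s_0$. The field $h^*$ changes sign once, and $|h^*|\ge|h_l|/5$. The true dynamics is dominated by the dynamics in the field $h^*$, which we censor as follows.

Let $\pi_n$ be the Gibbs measure in the field $h^*$ with all spins to the right of column $n$ fixed up. Thus $\pi_0$ is the initial state and $\pi_L=\mu_{h^*}$. In step $n+1$, update only the last $3r$ of the first $n+1$ columns (all of them if $n+1\le3r$), where $r$ is a large multiple of $\log L$. These $3r$ columns contain $r$ consecutive columns, before column $n+1$, on which $h^*$ has one sign. By Lemma \ref{screen}(b), $\pi_n$ and $\pi_{n+1}$ agree to the left of the updated columns up to $L^{-11}$. By Lemma \ref{thin}, a step of duration $L^C$ takes $\pi_n$ to within $L^{-10}$ of $\pi_{n+1}$. Lemma \ref{cens} now shows that at a time $t_1\le L^C$ the true dynamics satisfies
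\begin{equation}\label{stage1}
\mathbb E\,F(S(t_1))\le\mu_{h+s_0}(F)+L^{-9}\qquad\text{for all increasing }0\le F\le1 .
\end{equation}

{\it Second stage: the wall is moved.} Let $F$ be increasing, with $0\le F\le1$. Detailed balance for the field $h$ gives
\[
-\mu_{h+s}(\mathcal LF)=(1-e^{-2\beta s})\sum_i\mu_{h+s}\big(\mathbf 1_{\{S_i=+1\}}\,c_i\,\nabla_iF\big)\ge c\,s\,N_{\mu_{h+s}}(F).
\]
By Lemma \ref{trans}, we can choose $\omega=L^{-C}$ so that, for $g\le s\le s_0$,
\begin{equation}\label{super}
-\mu_{h+s}(\mathcal LF)+\omega\,[\mu_{h+s-g}(F)-\mu_{h+s}(F)]\ge-\omega L^{-8}.
\end{equation}
Let $X_t$ start at $s_0$ and decrease by $g$ at rate $\omega$ until it reaches $0$. It makes at most $L$ jumps. Put $t_2=L^2/\omega$ and
\[
\psi(t)=\mathbb E\,\mu_{h+X_t}(P_{t_2-t}F).
\]
The function $P_{t_2-t}F$ is increasing, and $\mu_h$ is stationary. So (\ref{super}) gives $\psi'(t)\ge-\omega L^{-8}\,\mathbb P(X_t>0)$. Since $\omega\int_0^\infty\mathbb P(X_t>0)\,dt\le L$,
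\[
\mu_{h+s_0}(P_{t_2}F)=\psi(0)\le\psi(t_2)+L^{-7}\le\mu_h(F)+\mathbb P(X_{t_2}>0)+L^{-7}.
\]
The probability on the right is exponentially small in $L$. Together with (\ref{stage1}), this shows that at time $t_1+t_2$ each mean spin exceeds its equilibrium value by at most $L^{-6}$.

Reversing the spins and reflecting $x$ gives the corresponding bound from the all-down state. In the monotone coupling, the two extreme trajectories therefore differ at time $t_1+t_2$ with probability at most $L^{-4}$. All other trajectories lie between them, and the upper bound follows. The lower bound is proved after equation (\ref{hydro}) below. \qed

\subsection{The lifetime}

Up to times of order $L^{1-\varepsilon}$, each part of the sample behaves as if its field were uniform. We need the total excess magnetisation to the following precision.

\begin{lemma}\label{excess}
Uniformly over admissible $h_l,h_r$, as $t\to\infty$,
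\[
\int_{h_l}^{h_r}[m_t(u)-m(u)]\,du=(2m^*+o(1))\,\frac{\lambda_c}{\log t}.
\]
\end{lemma}

\begin{proof}
Put $\eta=\lambda_c/\log t$ and fix $\varepsilon>0$. The integrand is nonnegative. By (K3) and monotonicity in $u$, it is at least $2m^*-o(1)$ on $[-(1-\varepsilon)\eta,0)$. This gives the lower bound.

For the upper bound, let $B$ be the box of radius $R=\lceil\sqrt{\log t}\,\rceil$ about the origin. By Lemma \ref{thin}, the dynamics in $B$ with frozen exterior is within $e^{-R}$ of equilibrium after time $t/2$. Note that $e^{-cR}=o(\eta)$.

Let $u\ge0$. Then $m_t(u)$ is at most $e^{-cR}$ plus the equilibrium mean of $S_0$ in $B$ with up boundary spins. That mean is at most $m(u)+Ce^{-cR}$. To see this, reveal the down cluster of the exterior of $B$ in the infinite-volume state, which dominates $\mu^+$, and use (K1). So the integrand is $o(\eta)$ for $u>0$. Also $m_t(0)\le m^*+o(1)$, so the integrand is at most $2m^*+o(1)$ on $[-(1+\varepsilon)\eta,0)$.

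Let $u\le-(1+\varepsilon)\eta$. At time $t/2$ the law is dominated by the law for the field $-(1+\varepsilon)\eta$. By (K3) and the monotone coupling, the latter agrees on $B$ and its boundary with its equilibrium state, up to an error $CR^2e^{-c/\eta}$. This equilibrium state is dominated by $\mu^-$. During the remaining time, censor all updates outside $B$; Lemma \ref{cens} extends to the infinite lattice by finite-volume approximation. We get $m_t(u)\le\nu(S_0)+o(\eta)$, where $\nu$ is $\mu^-$ with $B$ resampled in the field $u$. Since $\nu$ is dominated by $\mu^-$, the up cluster of the exterior of $B$ misses the origin except with probability $Ce^{-cR}$. Given such a cluster, the mean of $S_0$ is at most its mean in $B$ with down boundary spins, and hence at most $m(u)$. So the integrand is again $o(\eta)$. Let $\varepsilon\to0$.
\end{proof}

{\it Short times.} Let $t\le L^{1-\varepsilon}$ and $\ell=L^{1-\varepsilon/2}$. Except with superpolynomially small probability, $S_i(t)$ is determined by the updates within distance $\ell$ of $i$. For $i$ farther than $\ell$ from the boundary, its mean therefore lies between $m_t(h(x)-g\ell)$ and $m_t(h(x)+g\ell)$, up to a negligible error. Split $\Lambda$ into sublattices of spacing $3\ell$, and apply Hoeffding's inequality to the independent local versions of the spins on each. This gives
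\begin{equation}\label{hydro}
\frac{M(t)}{L^2}=\frac1{h_r-h_l}\int_{h_l}^{h_r}m_t(u)\,du+O(L^{-\varepsilon/4}),
\end{equation}
except with superpolynomially small probability. The estimate holds for all $t\le L^{1-\varepsilon}$ at once. Indeed, take a union bound over a time grid of spacing $L^{-2}$, and note that with high probability at most $L$ flips occur between consecutive grid points.

By Lemma \ref{excess}, the values of (\ref{hydro}) at times $L^{1-2\varepsilon}$ and $L^{1-\varepsilon}$ differ by at least $c/\log L$. The laws at these two times are thus almost mutually singular. This proves the lower bound in Theorem \ref{mix}.

The integral in (\ref{hydro}) decreases with $t$. Since $m$ is odd, Lemma \ref{excess} shows that it equals
\[
\int_a^{a+2\delta}m(u)\,du+(2m^*+o(1))\frac{\lambda_c}{\log t}.
\]
In case (i), take $\log t=(1\pm\varepsilon)\Gamma/|\delta|$, with $\varepsilon$ so small that $t\le L^{1-\varepsilon}$. The expression becomes $2|\delta|m(a)[(1\pm\varepsilon)^{-1}-1+o(1)]$. Its modulus is at least $c/\log L$, which exceeds the error in (\ref{hydro}). So $\tau$ lies between these two times, and (i) follows. In case (ii), the first term is at least $-(2m^*\lambda_c+o(1))/\log L$. The expression is then at least $c/\log L$ at $t=L^{1-\varepsilon}$, so $\tau>L^{1-\varepsilon}$.

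{\it Long times.} Put $p=\mu_h(M\le0)$, so that $p\ge e^{-CL^2}$. By Theorem \ref{mix}, after a time $L^C$ the law from any initial state is within $p/2$ of equilibrium. Repeated trials show that, with probability tending to one,
\begin{equation}\label{upper}
\tau\le L^C/p .
\end{equation}
Conversely, the dynamics dominates a stationary one, which enters $\{M\le0\}$ at mean rate at most $L^2p$. Hence
\begin{equation}\label{lower}
\mathbb P(\tau\le t)\le(1+tL^2)\,p .
\end{equation}
If $\delta\le0$, then $p\ge\frac12$ by symmetry and FKG, and (\ref{upper}) completes (ii) in this case.

Let $\delta\ge0$, and let $\nu_s$ be the Gibbs measure with gradient $g$ and mean field $s$. We claim that, uniformly for $0\le s\le\delta+g$,
\begin{equation}\label{mean}
\nu_s(M)=(1+o(1))\,\frac Lg\int_{\alpha-s}^{\alpha+s}m(u)\,du+O(L).
\end{equation}
By monotonicity in $s$, we may assume that $n=2s/g$ is an integer. The field on the first $L-n$ columns is then antisymmetric, so these columns in isolation have zero mean magnetisation. Near column $L-n$ the field is at least $a/2$. Consider the effect of attaching the other columns. For a site at distance $r\le C\log L$ from column $L-n$ and at distance $d$ from the top and bottom, Lemma \ref{screen}(a) bounds the change in the mean spin by $Ce^{-c\min(r,d)}$. For larger $r$, Lemma \ref{screen}(b) bounds it by $L^{-2}$. The total change is $O(L)$. In the last $n$ columns, Lemma \ref{screen}(a) and the continuity of $m$ give the mean spin $m(s+h(x)-\delta)+o(1)+O(e^{-cd'})$, where $d'$ is the distance to the boundary of $\Lambda$. Summing proves (\ref{mean}).

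Now $\log\nu_0(e^{\beta sM})=\beta\int_0^s\nu_{s'}(M)\,ds'$. Taking $s=g$ gives $\nu_0(e^{\beta gM})\le C$. By symmetry, $\nu_0(-CL\le M\le0)\ge\frac14$. In the identity
\[
p=\frac{\nu_0\big(e^{\beta\delta M}\mathbf 1_{\{M\le0\}}\big)}{\nu_0(e^{\beta\delta M})},
\]
the numerator therefore lies between $\frac14e^{-C\delta L}$ and $1$. Using (\ref{mean}) in the denominator, with $L/g=L^2/(2\alpha)$, we find
\[
\log(1/p)=(1+o(1))L^2\Phi(\delta)+O(1+\delta L).
\]
Since $\Phi(\delta)$ is of order $\delta^2$, the bounds (\ref{upper}) and (\ref{lower}) give the rest of (ii) and all of (iii). \qed

\section{Summary and Concluding Remarks}

At every subcritical temperature, the lifetime of the Ising ferromagnet in a field gradient passes through three regimes near the gradient $2a/L$ at which the mean field vanishes. Below this gradient, nucleation controls the reversal and $\log\tau\sim\Gamma/|\delta|$. At this gradient, the lifetime is bounded above and below by powers of $L$, because the wall equilibrates in polynomial time. Above it, reversal requires a large deviation and $\log\tau\sim L^2\Phi(\delta)$. The lifetime ceases to be polynomial precisely when $\delta$ exceeds the order $\sqrt{\log L}/L$.

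The linear increase seen in \cite{dhar} for $L=300$ therefore cannot continue up to the balanced gradient in a large sample. A relative change of order $1/\log L$ in the gradient already changes the lifetime by a power of $L$. Our statements are asymptotic, and they do not conflict with a linear fit over a limited range at a fixed size.

We have not determined the exponent of $L$ in regime (ii). For the same reason, the exponent $5/3$ reported in \cite{dhar} for the number of spin flips is neither confirmed nor excluded. A wall whose speed is proportional to the local field would approach the centre at a rate of order $g$, which suggests heuristically that $\tau$ is of order $L\log L$ at $\delta=0$. It would be interesting to prove this.

\end{document}
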